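\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\J{\mathcal{J}}
\def\aa{\mathfrak{a}}
\def\bb{\mathfrak{b}}
\def\mm{\mathfrak{m}}
\def\ee{{\bf e}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Jumping numbers, length, and mixed multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B05; Secondary 13H15, 14F18, 32U25.}
\keywords{Multiplier ideal, jumping number, mixed multiplicity.}

\begin{abstract}
Let $\aa$ be an ideal of finite colength in an $n$-dimensional regular local
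ring $(R,\mm)$, essentially of finite type over a field of characteristic zero.
We bound the colengths of all the multiplier ideals of $\aa$ in terms of its
mixed multiplicities, by a one-parameter family of inequalities that are all
equalities for $(x_1^{d_1},\dots,x_n^{d_n})$. The Demailly--Pham inequality is
the case where the parameter is zero. We also prove de Fernex's expected formula
$\ell(R/\aa)\ge\ell(R/\J(\aa)\mm^{n-1})$ in every dimension, together with its
counterpart for multiplicities, and find the cases of equality. Analogues are
given for test ideals and for plurisubharmonic functions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\mm)$ be a regular local ring of dimension $n\ge1$, essentially of
finite type over a field of characteristic zero, and let $\aa$ be an
$\mm$-primary ideal. As the real number $c\ge0$ grows, the multiplier ideals
$\J(\aa^c)$ descend from $R$ through ideals of finite colength. The
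\emph{jumping numbers} $\xi_1\le\xi_2\le\cdots$ of $\aa$, repeated according to
multiplicity, are determined by
$$
\ell(R/\J(\aa^c))=\#\{i\mid \xi_i\le c\}.
$$
The first one is the log canonical threshold $\lc(\aa)$. Our reference for
these notions is~\cite{Laz}.

We ask how far the multiplicities of $\aa$ control this filtration. De Fernex,
Ein and Musta\c t\u a~\cite{dFEM1} proved that $\xi_1\ge n/e(\aa)^{1/n}$, and
their theorem has been extended in two directions. De Fernex~\cite{dF} went
deeper into the filtration, showing that $c^ne(\aa)\ge(n+k)^n$ if
$\J(\aa^c)\subseteq\mm^{k+1}$. Demailly and Pham~\cite{DP} kept to $\xi_1$, but
brought in the mixed multiplicities $e_j=e(\aa^{[j]},\mm^{[n-j]})$. Setting
$$
d_j:=e_j/e_{j-1}\qquad(1\le j\le n,\ e_0=1),
$$
they proved that $\xi_1\ge\sum1/d_j$. This is an equality for every
\emph{diagonal} ideal $(x_1^{d_1},\dots,x_n^{d_n})$, where $x_1,\dots,x_n$
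generate $\mm$ and $d_1\le\dots\le d_n$. Our first result says that diagonal
ideals are extremal for the entire filtration.

\begin{thm}\label{intro-mixed}
For every real number $c\ge0$,
$$
c^n\,e(\aa)\ \ge\ n!\int_{[0,1]^n}
\ell\big(R/\J(\aa^{\,c+t_1/d_1+\dots+t_n/d_n})\big)\,dt .
$$
If $\aa$ is diagonal, then equality holds for every $c$.
\end{thm}

For $c=0$ the integrand must vanish almost everywhere, and this is exactly the
Demailly--Pham inequality. Taken together, the inequalities give the sharp bound
$$
\sum_{i\ge1}T^{\xi_i}\ \le\ \prod_{j=1}^n\frac{T^{1/d_j}}{1-T^{1/d_j}}
\qquad(0<T<1)
$$
for the Poincar\'e series of the multiplier ideals (Corollary~\ref{poincare}).
The rationality of this series was studied in~\cite{GM,AN,Pan}. Some averaging
is necessary, because the jumping numbers cannot be compared one at a time
(Example~\ref{termwise}).

Our second result settles the problem left open in~\cite{dF}. De Fernex
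expected his bounds on length and multiplicity to come from formulas involving
the multiplier ideal itself, rather than a power of $\mm$ containing it. He
proved part~(a) below for $n\le3$, and suggested that it might hold for all $n$
(\cite{dF}, Theorem~4.1 and Remark~4.7).

\begin{thm}\label{intro-length}
The following hold in every dimension $n$.
\begin{enumerate}
\item[(a)] If $\J(\aa)\ne R$, then
$$\ell(R/\aa)\ge\ell(R/\J(\aa)\mm^{n-1}),$$
with equality if and only if $\aa$ is a power of $\mm$.
\item[(b)] If $\J(\aa^c)\ne R$, then
$$c^ne(\aa)\ge e(\J(\aa^c)\mm^{n-1}),$$
with equality if and only if $\overline\aa=\mm^d$ for some $d$ with $cd\in\Z$.
\end{enumerate}
\end{thm}

Part~(b) contains the main theorem of~\cite{dF} and its boundary cases. Neither
part comes from an inclusion of ideals, by~\cite{dF}, Example~4.5.

As in~\cite{dFEM1,dF,DP}, we degenerate to monomial ideals and work with a
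convex region. The papers~\cite{dFEM1,DP} use one supporting hyperplane of this
region, placed on the diagonal. For Theorem~\ref{intro-mixed} we use one for
each lattice point, and compare the pieces they cut from unit cubes.
Theorem~\ref{intro-length} is proved by slicing the region in its shortest
direction. The last section treats test ideals and plurisubharmonic functions.
We do not consider rings of mixed characteristic.

\section{Basics on convex regions and initial ideals}\label{S-basics}

We write $\R^n_+$ for the closed positive orthant, $\ee_i$ for the standard
basis vectors, and $\ee=\sum\ee_i$. The span of $\ee_1,\dots,\ee_j$ is denoted
by $\R^j$. Interiors are taken in the ambient vector space, and $0\in\N$.

A \emph{region} is a closed convex set $P\subseteq\R^n_+$ with bounded
complement in $\R^n_+$. It satisfies $P+\R^n_+=P$. We set
\begin{gather*}
r(P)=\big(n!\Vol(\R^n_+\setminus P)\big)^{1/n},\\
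N(P)=\#(\N^n\setminus P),\qquad M(P)=\#(\Z_{>0}^n\setminus\Int P).
\end{gather*}
The Brunn--Minkowski inequality for coconvex bodies~\cite{KT,KK} states that
\begin{equation}\label{BM}
r(P+P')\le r(P)+r(P').
\end{equation}
We call $P$ \emph{stable} if $y+s(\ee_i-\ee_j)\in P$ whenever $y\in P$, $i<j$
and $0\le s\le y_j$.

Let $S=K[x_1,\dots,x_n]$ and $\mm=(x_1,\dots,x_n)$, where $K$ is an uncountable
algebraically closed field of characteristic zero. The monomials $x^u$ with
$u+\ee\in\Int P$ span an ideal $\J(P)$ of colength $M(P)$. If $\bb$ is an
$\mm$-primary monomial ideal with Newton polyhedron $P(\bb)$, then
\begin{equation}\label{monomial}
r(P(\bb))^n=e(\bb)\le n!\,\ell(S/\bb),\qquad \J(\bb^c)=\J(cP(\bb)).
\end{equation}
See~\cite{dF}, Section~1. The last formula is Howald's theorem~\cite{How}.

Lengths, mixed multiplicities and multiplier ideals are compatible with
completion and with extension of the coefficient field. Hence, as
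in~\cite{dFEM1,dF}, it is enough to prove our theorems for an $\mm$-primary
ideal $\aa$ of $S$. The number $e_j$ is then the multiplicity of the restriction
of $\aa$ to a general linear subspace of dimension $j$. In particular, $e_1$ is
the order of $\aa$. The inequalities of Teissier and Rees--Sharp say that
$d_1\le\dots\le d_n$ (see~\cite{HS}, Chapter~17).

Order $\Z^n$ lexicographically by $(u_n,u_{n-1},\dots,u_1)$, and let $\ini(g)$
be the \emph{smallest} monomial occurring in $g$. For $\mm$-primary ideals we
have
\begin{equation}\label{in}
\ell(S/\ini(\bb))=\ell(S/\bb),\qquad
\ini(\bb)\ini(\bb')\subseteq\ini(\bb\bb').
\end{equation}
The first formula is Gaussian elimination in $S/\mm^D$, where
$\mm^D\subseteq\bb$. With this order, taking initial ideals commutes with
setting $x_{j+1}=\dots=x_n=0$.

The next proposition combines known techniques: generic initial ideals
(\cite{Eis}, Section~15.9), initial ideals of powers~\cite{Mus,DP}, and the
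degeneration of multiplier ideals (\cite{dFEM2}, Lemma~2.3). We give the proof
because all three are needed for one and the same order.

\begin{prop}\label{region}
After a linear change of coordinates, there is a stable region $P$ such that:
\begin{enumerate}
\item[(i)] $P$ contains the exponent of every monomial of $\ini(\aa)$;
\item[(ii)] $r(P)^n=e(\aa)$, and $j!\Vol(\R^j_+\setminus P)\le e_j$ for
$1\le j\le n$;
\item[(iii)] $\J(cP)\subseteq\ini(\J(\aa^c))$ for all $c>0$.
\end{enumerate}
In particular, $\ell(R/\aa)\ge N(P)$ and $\ell(R/\J(\aa^c))\le M(cP)$.
\end{prop}

\begin{proof}
We first show that, for an $\mm$-primary ideal $\bb$, the region $P(\ini(\bb))$
is stable in general coordinates. Fix $D\gg0$, let $V$ be the space of
polynomials of degree less than $D$, and let $\omega$ be the Pl\"ucker vector of
$\bb\cap V\subseteq V$. Let $U$ be the span of the $GL_n$-orbit of $\omega$, and
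let $\mu\in\Z^n$ be the smallest weight of the diagonal torus on $U$. In general
coordinates, $\omega$ has a nonzero component $\omega_0\in U$ of weight $\mu$.
Being the lowest component of $\omega$, it is the Pl\"ucker vector of
$\ini(\bb)\cap V$.

For $i<j$, the substitution $x_j\mapsto x_j+x_i$ changes $\omega_0$ by elements
of $U$ of smaller weight, so it fixes $\omega_0$. It therefore preserves
$\ini(\bb)$. It follows that the linear map $u\mapsto u+u_j(\ee_i-\ee_j)$ sends
exponents of $\ini(\bb)$ to exponents of $\ini(\bb)$. Stability follows by
convexity.

Choose coordinates that are general in this sense for every power of $\aa$, and
such that the subspaces $x_{j+1}=\dots=x_n=0$ compute the numbers $e_j$. The
stable regions $P_k=\frac1kP(\ini(\aa^k))$ satisfy $P_k\subseteq P_{kl}$. Let
$P$ be the closure of their union. It is a stable region satisfying~(i), and
$\Int P=\bigcup\Int P_k$ by convexity.

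By~\eqref{monomial} and~\eqref{in},
$$
j!\Vol(\R^j_+\setminus P)\le j!\Vol(\R^j_+\setminus P_k)
\le\frac{j!}{k^j}\,\ell\big(S/(\aa^k,x_{j+1},\dots,x_n)\big),
$$
and the right side tends to $e_j$. Also, \eqref{in} implies
$e(\ini(\bb))\ge e(\bb)$, so $r(P_k)^n\ge e(\aa)$ for every $k$. This
proves~(ii).

For~(iii), it suffices by Howald's theorem to prove that
$$\J(\ini(\bb)^s)\subseteq\ini(\J(\bb^s)),$$
and to take $\bb=\aa^k$, $s=c/k$. Choose $D\ge2$ with
$\mm^D\subseteq\bb\cap\J(\bb^s)$. For an ideal $I\supseteq\mm^D$, let
$\widetilde I\subseteq S[t]$ be the contraction of the ideal of $S[t,t^{-1}]$
obtained from $I$ by the substitution $x_i\mapsto t^{D^i}x_i$. The weights $D^i$
induce our order in degrees less than $D$, so $\widetilde I|_{t=0}=\ini(I)$. The
family is trivial over $t\ne0$, so
$\J(\widetilde\bb^{\,s})\subseteq\widetilde{\J(\bb^s)}$. The restriction theorem
(\cite{Laz}, Theorem~9.5.1) gives
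$\J(\ini(\bb)^s)\subseteq\J(\widetilde\bb^{\,s})|_{t=0}$, and the inclusion
follows.
\end{proof}

\section{Bounds on the sequence of jumping numbers}\label{S-statements}

From now on we write $\delta=(1/d_1,\dots,1/d_n)$. Thus
$$
\delta_1\ge\dots\ge\delta_n>0,\qquad \delta_1\cdots\delta_j=1/e_j.
$$
Theorem~\ref{intro-mixed} will be deduced from the following estimate for
lattice points, which does not require stability.

\begin{thm}\label{average}
Let $\delta_1\ge\dots\ge\delta_n>0$ be any real numbers, and let $P\ne\R^n_+$ be
a region such that
$$
j!\Vol(\R^j_+\setminus P)\le(\delta_1\cdots\delta_j)^{-1}\qquad(1\le j\le n).
$$
Then, for every $c\ge0$,
$$
\int_{[0,1]^n}M\big((c+\delta\cdot t)P\big)\,dt\le c^n\Vol(\R^n_+\setminus P).
$$
Equality holds for every $c$ if $P=\{y\in\R^n_+\mid\delta\cdot y\ge1\}$.
\end{thm}

Applying this to the region of Proposition~\ref{region} gives the inequality of
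Theorem~\ref{intro-mixed}. The diagonal ideal with exponents
$d_1\le\dots\le d_n$ has $e_j=d_1\cdots d_j$, and its Newton polyhedron is
$\{\delta\cdot y\ge1\}$. By Howald's theorem it gives equality. So
Theorem~\ref{intro-mixed} follows from Theorem~\ref{average}, which we prove in
Section~\ref{S-proof}. We first draw the consequence announced in the
introduction.

\begin{cor}\label{poincare}
For $0<T<1$,
$$
\sum_{i\ge1}T^{\xi_i}\le\prod_{j=1}^n\frac{T^{\delta_j}}{1-T^{\delta_j}}.
$$
Equality holds for one value of $T$ if and only if the jumping numbers of $\aa$,
with their multiplicities, are the numbers $\delta\cdot u$ with
$u\in\Z^n_{>0}$.
\end{cor}

\begin{proof}
For $c\in\R$, let
$A(c)=\int_{[0,1]^n}\#\{i\mid\xi_i\le c+\delta\cdot t\}\,dt$.
By Theorem~\ref{intro-mixed}, $A(c)\le c^ne(\aa)/n!$ for $c\ge0$. Since $A$ is
nondecreasing, it vanishes for $c\le0$. Writing $T=\exp(-s)$, we obtain
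$$
\sum_iT^{\xi_i}\prod_j\frac{\exp(s\delta_j)-1}{s\delta_j}
=\int_\R s\exp(-sc)A(c)\,dc\le\frac{e(\aa)}{s^n}=\prod_j\frac1{s\delta_j},
$$
which is the asserted inequality.

Equality for one $T$ forces $A(c)=c^ne(\aa)/n!$ for almost all $c\ge0$, and
hence equality for all $T$. The product in the statement equals
$\sum_uT^{\delta\cdot u}$, and a convergent series of this kind determines its
exponents. The converse is clear.
\end{proof}

Equality in the corollary thus forces $\lc(\aa)=\sum1/d_j$. By the recent
characterization in~\cite{Val}, ideals with this property are diagonal up to
integral closure and a change of coordinates. We do not use this result.

\begin{eg}\label{termwise}
The ideal $\aa=(x^2,xy,y^3)$ has $e_1=2$ and $e_2=5$, so $\delta=(1/2,2/5)$. Its
jumping numbers are the values $\min\{(u+v)/2,(2u+v)/3\}$ for integers
$u,v\ge1$. The first four are $1$, $4/3$, $3/2$, $5/3$. The four smallest values
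of $u/2+2v/5$ are $9/10$, $13/10$, $7/5$, $17/10$. Since $5/3<17/10$, the
Demailly--Pham inequality does not extend term by term.
\end{eg}

\section{Proof of Theorem~\ref{average}}\label{S-proof}

The orthant is tiled by the cubes $u-[0,1]^n$ with $u\in\Z^n_{>0}$. In each cube
we bound from below the volume lying outside $cP$, using a supporting hyperplane
chosen for that cube. The following lemma lets us replace all these hyperplanes
by parallel ones. Comparisons of this type, and their proof through
log-concavity, are known in probability; see~\cite{Yu}.

\begin{lem}\label{cube}
Let $w\in\R^n_{>0}$ satisfy $w_1\cdots w_j\ge\delta_1\cdots\delta_j$ for all
$j$. Then, for every $s\in\R$,
$$
\Vol\{t\in[0,1]^n\mid w\cdot t\ge s\}\ge
\Vol\{t\in[0,1]^n\mid\delta\cdot t\ge s\}.
$$
\end{lem}

\begin{proof}
We may assume that $s>0$. For $\alpha\in\R^n$, let $G(\alpha)$ be the volume of
the set of $t\in[0,1]^n$ with $\sum\exp(\alpha_i)t_i\le s$. We must show that
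$G(\log w)\le G(\log\delta)$. Substituting $t_i=\exp(\tau_i)$, we see that
$G(\alpha)$ is the integral of $\exp(\sum\tau_i)$ over the fiber above $\alpha$
of the convex set
$$
\Big\{(\alpha,\tau)\ \Big|\ \tau_i\le0\text{ for all }i,\quad
\sum\exp(\alpha_i+\tau_i)\le s\Big\}.
$$
By Pr\'ekopa's theorem~\cite{Pre}, marginals of log-concave functions are
log-concave. So $G$ is log-concave. It is also symmetric, and nonincreasing in
each variable.

Rearranging the entries of $w$ in decreasing order preserves both the hypothesis
and $G(\log w)$. Next, lower $w_n$ until $\prod w_i=\prod\delta_i$. This
preserves the hypothesis and the ordering, and does not decrease $G(\log w)$.
Now $\log w$ majorizes $\log\delta$, so $\log\delta$ is a convex combination of
permutations of $\log w$. Symmetry and log-concavity give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{average}]
For $0\ne y\in\R^n_+$, let $\psi(y)=\max\{s>0\mid y\in sP\}$, and put
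$\psi(0)=0$. This function is homogeneous of degree one, and
$$
M(sP)=\#\{u\in\Z^n_{>0}\mid\psi(u)\le s\},\qquad
\Vol\{\psi\le c\}=c^n\Vol(\R^n_+\setminus P).
$$
Fix $u\in\Z^n_{>0}$. A supporting hyperplane of $P$ at $u/\psi(u)$ has a nonzero
normal vector $w\in\R^n_+$. We scale it so that
$$
w\cdot u=\psi(u),\qquad w\cdot y\ge\psi(y)\quad\text{for all }y\in\R^n_+.
$$
In particular $w_i\ge\psi(\ee_i)>0$. The simplex
$\{y\in\R^j_+\mid w\cdot y<1\}$ does not meet $P$. Therefore
$$
(w_1\cdots w_j)^{-1}\le j!\Vol(\R^j_+\setminus P)
\le(\delta_1\cdots\delta_j)^{-1},
$$
and Lemma~\ref{cube} applies to $w$. For $t\in[0,1]^n$ we have
$\psi(u-t)\le\psi(u)-w\cdot t$. Hence, with $t$ ranging over the unit cube,
\begin{align*}
\Vol\{t\mid\psi(u-t)\le c\}&\ge\Vol\{t\mid w\cdot t\ge\psi(u)-c\}\\
&\ge\Vol\{t\mid\psi(u)\le c+\delta\cdot t\}.
\end{align*}
Sum over $u$. The left side adds up to $\Vol\{\psi\le c\}$, and the right side
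to the integral in the statement. If $P=\{\delta\cdot y\ge1\}$, then
$\psi(y)=\delta\cdot y$ and $w=\delta$, so both inequalities are equalities.
\end{proof}

\section{The formula on lengths in every dimension}\label{S-length}

This section contains the proof of Theorem~\ref{intro-length}. We begin with two
consequences.

\begin{cor}\label{binomial}
Suppose that $\J(\aa)\subseteq\mm^{k+1}$, with $k\in\N$. Then
$$\ell(R/\aa)\ge\binom{2n+k-1}{n},$$
with equality only for $\aa=\mm^{n+k}$. Moreover, for every $t\in\N$,
$$
\ell\big(\mm^t/(\mm^t\cap\aa)\big)\ge
\ell\big(\mm^t/(\mm^t\cap\J(\aa)\mm^{n-1})\big).
$$
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{intro-length}(a). For the second,
apply the same theorem to $\mm^t\cap\aa$, and note that
$\J(\mm^t\cap\aa)\mm^{n-1}$ lies in both $\mm^t$ and $\J(\aa)\mm^{n-1}$.
\end{proof}

In particular, the least colength of an ideal that is not log terminal at a
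smooth point is $\binom{2n-1}{n}$. Lower bounds for such colengths are the local
input in Zhuang's work on birational superrigidity~\cite{Zhu}.

For real $z$, we put
$$
B_n(z)=\frac{z(z+1)\cdots(z+n-1)}{n!}\ \text{ if }z\ge0,\qquad
B_n(z)=0\ \text{ if }z\le0,
$$
and $C_n(z)=B_n(z-n+1)$. The function $B_n$ is strictly increasing for $z\ge0$,
and $B_n(1)=1$. In inductive steps we assume that $n\ge2$ and write $m=n-1$. For
all real $z$ we have
\begin{equation}\label{pascal}
B_n(z)\le B_n(z-1)+B_m(z),\qquad\text{with equality if }z\ge1.
\end{equation}

\begin{prop}\label{count}
Let $Q\subseteq\R^n_+$ be a stable region. Set $r=r(Q)$ and
$a=\min\{s\mid s\ee_1\in Q\}$. Then
$$
N(Q)\ge B_n(r)\qquad\text{and}\qquad M(Q)\le C_n(r).
$$
If $M(Q)=C_n(r)>0$, then $a=r$.
\end{prop}

Through Proposition~\ref{region}, the bound on $N(Q)$ is the regular case of the
form of Lech's inequality asked for in~\cite{HSV}, Question~1.1. The induction
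below, which removes one layer of lattice points at a time, is modeled on the
one in that paper. We need two lemmas, the first of which deforms Pascal's
identity.

\begin{lem}\label{numerical}
Let $h\ge1$. Then
\begin{align}
B_m(zh^{1/m})+B_n(z-h)&\ge B_n(z)&&\text{for }z\ge1,\label{B}\\
C_m(zh^{1/m})+C_n(z)&\le C_n(z+h)&&\text{for }z\ge m.\label{C}
\end{align}
The second inequality is strict if $h>1$.
\end{lem}

\begin{proof}
Both are equalities at $h=1$, so we compare derivatives in $h$. Put
$\kappa=h^{-1/m}$. By convexity $\kappa\ge1-(h-1)/m$, so
\begin{equation}\label{kappa}
i\kappa\ge i-(h-1)\qquad(0\le i<m).
\end{equation}
In what follows, $i$ and $j$ run from $0$ to $m-1$.

For~\eqref{B} we may assume that $h\le z$, since the left side increases for
$h\ge z$. Let $s=z-h+1\ge1$. By~\eqref{kappa},
$$
\frac{d}{dh}B_m(zh^{1/m})=\frac{z}{m\cdot m!}\sum_j\prod_{i\ne j}(z+i\kappa)
\ge\frac{s}{m\cdot m!}\sum_j\prod_{i\ne j}(s+i)=\frac smB_m'(s).
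$$
Differentiating $B_n(s-1)=(s-1)B_m(s)/n$ for $s>1$ gives
$$
\frac smB_m'(s)-B_n'(s-1)=\frac{B_m(s)}{mn}\sum_i\Big(\frac{s+m}{s+i}-1\Big)>0.
$$
So the left side of~\eqref{B} increases with $h$.

For~\eqref{C}, let $s=z+h-1\ge m$. Now $0<z-i\kappa\le s-i$, so
$$
\frac{d}{dh}C_m(zh^{1/m})=\frac{z}{m\cdot m!}\sum_j\prod_{i\ne j}(z-i\kappa)
\le\frac smC_m'(s).
$$
Differentiating $C_n(s+1)=(s+1)C_m(s)/n$ gives
$$
C_n'(s+1)-\frac smC_m'(s)=\frac{C_m(s)}{mn}\sum_i\Big(1-\frac{s-m}{s-i}\Big)>0.
$$
So the right side of~\eqref{C} grows strictly faster than the left side.
\end{proof}

For $Q$ as in Proposition~\ref{count} and $t\ge0$, consider the stable regions
$$
Q_t=\{y\in\R^n_+\mid y+t\ee_1\in Q\},\qquad
Q^t=\{y'\in\R^m_+\mid(t,y')\in Q\}.
$$
Let $g(t)=r(Q_t)$ and $f(t)=r(Q^t)$, the latter computed in dimension $m$. Both
functions are nonincreasing, positive for $t<a$, and zero for $t\ge a$. For
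$t<a$ we set $h(t)=(f(t)/g(t))^m$.

\begin{lem}\label{slices}
For $0\le t<a$ and $s\ge0$,
$$
h(t)\ge\frac{g(t)}{a-t}\ge1\qquad\text{and}\qquad g(s)\ge g(t)-h(t)(s-t).
$$
\end{lem}

\begin{proof}
Convexity of $Q$ gives
$(1-\lambda)Q_s+\lambda Q_t\subseteq Q_{(1-\lambda)s+\lambda t}$ for
$0<\lambda<1$, and likewise for the slices $Q^t$. So $f$ and $g$ are convex,
by~\eqref{BM}. By Fubini's theorem,
\begin{equation}\label{fubini}
g(t)^n=n\int_t^af(s)^m\,ds.
\end{equation}
Since $f(s)\le f(t)(a-s)/(a-t)$ on $[t,a]$, we get $g(t)^n\le(a-t)f(t)^m$. This
is the first inequality.

If $y\in Q_t$, stability gives $(t+\sum y_i)\ee_1\in Q$, so $\sum y_i\ge a-t$.
Thus $g(t)\ge a-t$, which is the second inequality.

Finally, \eqref{fubini} shows that $g'(t)=-h(t)$ for $0<t<a$, and that the right
derivative of $g$ at $0$ is at least $-h(0)$. The last inequality follows from
the convexity of $g$.
\end{proof}

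\begin{proof}[Proof of Proposition~\ref{count}]
If $n=1$, then $Q=[r,\infty)$ and everything is clear. The case $a=0$ is also
clear, since then $Q=\R^n_+$. We argue by induction on $n$ and, for fixed $n$,
on $\lceil a\rceil$. So the proposition is known for $Q^0$, $Q^1$ and $Q_1$.

If $r\le1$, then $N(Q)\ge1\ge B_n(r)$, because $0\notin Q$. If $r>1$, put
$h=h(0)\ge1$. Then $f(0)=rh^{1/m}$, and $g(1)\ge r-h$ by Lemma~\ref{slices}.
Hence~\eqref{B} gives
$$
N(Q)=N(Q^0)+N(Q_1)\ge B_m(rh^{1/m})+B_n(r-h)\ge B_n(r).
$$

We turn to $M(Q)$. If $u'\in\Int Q^1$, then $(1,u')\in\Int Q$. To see this,
lower all the coordinates of $u'$ slightly, and then move slightly towards a
point of $\{0\}\times Q^0$. The result is a point of $Q$ smaller than $(1,u')$
in every coordinate. Separating the lattice points with $u_1=1$ from the others,
we obtain
$$
M(Q)\le M(Q^1)+M(Q_1)\le C_m(b)+C_n(y),\qquad b=f(1),\quad y=g(1).
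$$

We may assume that $M(Q)>0$. Then $\ee\notin\Int Q$, so
$1\le M(Q^1)\le C_m(b)$. It follows that $b\ge m$, and in particular $a>1$.
Lemma~\ref{slices}, with $t=1$ and $s=0$, gives
$$
0<y\le b,\qquad r\ge y+(b/y)^m.
$$
Let $z=\max\{y,m\}$ and $h=(b/z)^m\ge1$. We have $C_n(y)=C_n(z)$. Since
$b\ge m$, the function $v\mapsto v+(b/v)^m$ is strictly decreasing on $(0,m]$.
Hence $r\ge z+h$, with strict inequality if $y<m$. By~\eqref{C},
$$
M(Q)\le C_m(zh^{1/m})+C_n(z)\le C_n(z+h)\le C_n(r).
$$
If equality holds throughout, then $y=z$, $h=1$ and $r=y+1$. Thus $h(1)=1$, and
Lemma~\ref{slices} forces $y=a-1$. So $r=a$.
\end{proof}

It remains to control multiplication by $\mm$. For an ideal $I$ of finite
colength in $n$ variables, define $\rho(I)\ge0$ by $\ell(S/I)=B_n(\rho(I))$. A
monomial ideal is \emph{strongly stable} if $x_jx^u\in I$ implies $x_ix^u\in I$
for $i<j$. The next lemma is a real-variable form of the classical growth
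estimates of Macaulay and Green.

\begin{lem}\label{growth}
If $I$ is strongly stable and of finite colength, then
$\rho(I\mm^k)\le\rho(I)+k$ for all $k\in\N$.
\end{lem}

\begin{proof}
As $I\mm$ is strongly stable too, we may take $k=1$. We use induction on $n$,
the case $n=1$ being clear. Write $I=\bigoplus I_jx_n^j$, where the $I_j$ are
strongly stable ideals in the first $m$ variables, and let
$\mm'=(x_1,\dots,x_m)$. Strong stability gives $I_{j+1}\mm'\subseteq I_j$, so
$\rho(I_j)\le\rho(I_{j+1})+1$ by induction. With $\beta=\rho(I_0)$, repeated use
of~\eqref{pascal} yields
$$
\ell(S/I)=\sum_{j\ge0}B_m(\rho(I_j))\ge\sum_{j\ge0}B_m(\beta-j)\ge B_n(\beta).
$$
Thus $\beta\le\rho(I)$. Since $I\mm\supseteq I_0\mm'\oplus Ix_n$, we conclude
that
$$
\ell(S/I\mm)\le B_m(\beta+1)+B_n(\rho(I))\le B_n(\rho(I)+1).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-length}]
Propositions~\ref{region} and~\ref{count} show that every $\mm$-primary ideal
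$\bb$ satisfies
\begin{equation}\label{lech}
e(\bb)^{1/n}\le\rho(\bb).
\end{equation}
Let $P$ be the region attached to $\aa$, and assume that $J=\J(\aa^c)$ is a
proper ideal. The ideal $I=\J(cP)$ lies in $\ini(J)$. It is strongly stable.
Indeed, if $x^u\in I$ and $u_j\ge1$, then every $y$ near $u+\ee$ lies in $cP$
and has $y_j\ge1$, so $y+\ee_i-\ee_j\in cP$ for $i<j$.

Proposition~\ref{count} gives $\rho(I)\le r(cP)-n+1$, and
$I\mm^{n-1}\subseteq\ini(J\mm^{n-1})$ by~\eqref{in}. Using~\eqref{lech} and
Lemma~\ref{growth}, we get
\begin{equation}\label{chain}
e(J\mm^{n-1})^{1/n}\le\rho(J\mm^{n-1})\le\rho(I)+n-1\le c\,e(\aa)^{1/n}.
\end{equation}
This proves the inequality in~(b). For $c=1$ the last term is at most
$\rho(\aa)$, which proves the inequality in~(a).

Suppose that equality holds in~(a) or in~(b). Then the last inequality
of~\eqref{chain} is an equality. By Proposition~\ref{count}, $P$ meets the first
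axis in $[r(P),\infty)$. Proposition~\ref{region}(ii), with $j=1$, now shows
that the order $d$ of $\aa$ satisfies $d^n\ge e(\aa)$. As $\aa\subseteq\mm^d$,
the two ideals have the same multiplicity. Rees' theorem (\cite{HS},
Theorem~11.3.1) gives $\overline\aa=\mm^d$.

Finally, if $\overline\aa=\mm^d$ and $J\ne R$, then
$J\mm^{n-1}=\mm^{\lfloor cd\rfloor}$. For such ideals, equality in~(a) means
that $\aa=\mm^d$, and equality in~(b) means that $cd\in\Z$.
\end{proof}

\section{Analogous results for test ideals and plurisubharmonic functions}
\label{S-analogues}

Let now $(R,\mm)$ be an $F$-finite regular local ring of characteristic $p>0$,
and let $\tau(\aa^c)$ be the test ideal of Hara and Yoshida~\cite{HY}. It
depends only on $\overline\aa$, and for monomial ideals it is given by Howald's
formula. The description of test ideals in~\cite{BMS} shows that, for all large
powers $q$ of $p$,
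\begin{equation}\label{frobenius}
\aa^{\lceil cq\rceil}\subseteq\tau(\aa^c)^{[q]}.
\end{equation}

\begin{thm}
Theorems~\ref{intro-mixed} and~\ref{intro-length}, and
Corollaries~\ref{poincare} and~\ref{binomial}, hold for every $\mm$-primary
ideal of $R$, with $\tau(\aa^c)$ in place of $\J(\aa^c)$.
\end{thm}

\begin{proof}
Complete $R$ and enlarge its coefficient field to an uncountable algebraically
closed field $K$. The extensions of $\aa$ and $\tau(\aa^c)$ come from ideals
$\aa$ and $J$ of $S=K[x_1,\dots,x_n]$. Lengths, mixed multiplicities and the
inclusion~\eqref{frobenius} are preserved. The construction of the stable region
$P$ did not use the characteristic, and neither did parts~(i) and~(ii) of
Proposition~\ref{region}. So we only need to prove that
$\J(cP)\subseteq\ini(J)$.

We have $\ini(J)^{[q]}\subseteq\ini(J^{[q]})$. Both ideals have colength
$q^n\ell(S/J)$, so they are equal. Let $x^u\in\J(cP)$. There is a rational point
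$y$ in some $P_k$ with $cy_i<u_i+1$ for all $i$. For a sufficiently divisible
$l$, the vector $ly$ is an exponent of $\ini(\aa^l)$. Therefore
$\lceil cq/l\rceil\,ly$ is an exponent of
$\ini(\aa^{\lceil cq\rceil})\subseteq\ini(J)^{[q]}$. For $q\gg0$, its $i$-th
coordinate is less than $q(u_i+1)$ for every $i$. So some $x^v\in\ini(J)$ has
$v_i\le u_i$ for all $i$, and $x^u\in\ini(J)$.
\end{proof}

We end with the analytic setting of~\cite{DP}. Let $\varphi$ be plurisubharmonic
near $0\in\C^n$, locally bounded away from $0$, and with positive Lelong number
at $0$. Let $e_j(\varphi)$ be the Lelong number of $(dd^c\varphi)^j$ at $0$. The
ratios $d_j=e_j(\varphi)/e_{j-1}(\varphi)$ are nondecreasing~\cite{DP}. Write
$\mathcal O$ for the ring of holomorphic germs at $0$, and $\J(c\varphi)$ for
the ideal of germs $f$ such that $|f|^2\exp(-2c\varphi)$ is locally integrable.

\begin{thm}
For every $c\ge0$,
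$$
c^ne_n(\varphi)\ge n!\int_{[0,1]^n}
\ell\Big(\mathcal O\big/\J\big((c+\textstyle\sum t_j/d_j)\varphi\big)\Big)\,dt.
$$
If $\J(c\varphi)\ne\mathcal O$, then also
$c^ne_n(\varphi)\ge e(\J(c\varphi)\mm^{n-1})$.
\end{thm}

\begin{proof}
For $k\gg0$ the ideal $\bb_k=\J(k\varphi)$ is $\mm$-primary, and hence is
generated by polynomials $g_i$. Put $\varphi_k=\frac1{2k}\log\sum|g_i|^2$.
Demailly's approximation theorem gives $\varphi\le\varphi_k+O(1)$. His
comparison theorem for Lelong numbers then gives
$e_j(\bb_k)/k^j=e_j(\varphi_k)\le e_j(\varphi)$; see~\cite{Dem}.

For $s>0$, let $s_k=sk/(s+k)$. Then $s_k/s+s_k/k=1$, and
$|f|^2\exp(-2s_k\varphi)$ is equal to
$$
\big(|f|^2\exp(-2s\varphi_k)\big)^{s_k/s}
\big(|f|^2\exp(2k(\varphi_k-\varphi))\big)^{s_k/k}.
$$
The function $\exp(2k(\varphi_k-\varphi))$ is locally integrable by the
definition of $\bb_k$. So H\"older's inequality yields
\begin{equation}\label{holder}
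\J(\bb_k^{s/k})\subseteq\J(s_k\varphi).
\end{equation}

Let $P^{(k)}$ be the region attached to $\bb_k$ by Proposition~\ref{region},
scaled by $1/k$. It satisfies the hypothesis of Theorem~\ref{average} for the
vector $\delta$ of $\varphi$, and
$\ell(\mathcal O/\J(s_k\varphi))\le M(sP^{(k)})$ by~\eqref{holder}. As
$k\to\infty$, these lengths increase to $\ell(\mathcal O/\J(s\varphi))$ for all
but countably many $s$. The first assertion follows by monotone convergence.

For the second, take $s=ck/(k-c)$, so that $s_k=c$. By~\eqref{holder} and
Theorem~\ref{intro-length}(b),
$$
e(\J(c\varphi)\mm^{n-1})\le e(\J(\bb_k^{s/k})\mm^{n-1})\le s^ne_n(\varphi).
$$
Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
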